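\documentclass{article}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :}}
\newcommand\bits{\{0,1\}}
\newcommand\uu{{\bits^*}}
\newcommand\nn{{\bits^n}}
\newcommand\taut{\mbox{TAUT}}
\newcommand\npco{\mbox{NP}\cap\mbox{coNP}}

\begin{document}

\title{Optimal proof search\\ and one resolution inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kraj\'{\i}\v{c}ek's theorem \cite[Thm.2.4]{Kra}:
\begin{itemize}
\item {\em A proof system containing resolution is p-optimal iff universal
search for its proofs is time-optimal among all proof search algorithms.
A time-optimal algorithm exists iff a p-optimal proof system does.}
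\end{itemize}
We write the proof to be simulated into the name of a new atom and then remove
that atom by a single resolution inference. Neither reflection principles nor
optimal acceptors are used, and no computation is encoded by a formula.
The companion theorem on information optimality follows in a few lines.

The original statement also assumes a size bound for substitutions of constants,
which we do not need. The one closure property we use is necessary for
p-optimality. We show that it cannot be traded for mere p-simulation of
resolution together with the size bound, unless there is no p-optimal proof
system or $\npco \subseteq \mbox{P/poly}$.
\end{abstract}

\section{Introduction}

Let TAUT be the set of DeMorgan tautologies. Formulas are binary strings and,
as usual, an atom $p_u$ is written as a letter followed by its index
$u \in \uu$. Following Cook and Reckhow \cite{CooRec}, a {\bf proof system} is a
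p-time map $P$ from $\uu$ onto TAUT, and $w$ is a {\bf $P$-proof} of $P(w)$.
We write $s_P(\tau)$ for the least size of a $P$-proof of $\tau$. System $P$
{\bf p-simulates} $Q$ if $P \circ f = Q$ for some p-time $f$, and it is
{\bf p-optimal} if it p-simulates all proof systems.

Kraj\'{\i}\v{c}ek \cite{Kra} introduced the corresponding notion for algorithms
that look for proofs.

\begin{definition}
A {\bf proof search algorithm} $(A,P)$ consists of a proof system $P$ and an
everywhere halting deterministic algorithm $A$ with $P(A(\tau)) = \tau$ on
$\taut$. Put $(A,P) \geq_t (B,Q)$ if the running time $time_A(\tau)$ is bounded
on $\taut$ by a polynomial in $time_B(\tau)$. If this holds for all $(B,Q)$,
call $(A,P)$ {\bf time-optimal}.
\end{definition}

Levin's universal search \cite{Lev} gives each $P$ a best algorithm $A_P$.
The main theorem of \cite{Kra} concerns systems $P$ that contain
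{\bf resolution R} and satisfy, for some constant $c$,
\begin{equation} \label{size}
s_P(\tau') \le s_P(\tau)^c \quad
\mbox{whenever $\tau'$ arises from $\tau$ by substituting constants.}
\end{equation}
It says that such a $P$ is p-optimal iff $(A_P,P)$ is time-optimal, and that
the two existence questions are therefore equivalent.

The proof in \cite{Kra} quotes the relation between simulations and reflection
principles, which originates with Cook \cite{Coo}. To establish that relation
one encodes by formulas the computation of the simulated system and a truth
definition. Working inside $P$, one then substitutes the given proof, evaluates
the computation, and recovers $\tau$ from the statement that $\tau$ is true,
by induction on $\tau$ (cf. conditions D1--D4 in \cite{Kra-hard}).

A second proof in \cite{Kra} covers the existence statement only. It quotes the
theorem of Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{KraPud} that a p-optimal system
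exists iff TAUT has an optimal acceptor, i.e. a decision algorithm that is
fastest, up to a polynomial, on tautologies. Messner \cite{Mes} extended that
theorem to all paddable sets by padding an instance with its own proof (see
also the survey \cite{CheFlu}). His argument builds a new proof system out of
the acceptor, so it does not show that a given $P$ is p-optimal.

The padding idea below is Messner's. What we add is a pad that $P$ itself can
remove: a single literal. This yields the whole theorem by one short argument.
For the existence statement alone, our proof is in essence his, freed of the
translations between acceptors and proof search algorithms.

\bigskip

The phrase {\em containing R} is not defined in \cite{Kra}. We take it to mean
that resolution is among the inference rules of $P$, and we use only the
following consequence:
\begin{itemize}
\item[(*)] {\em From $P$-proofs of $\tau \vee y$ and $\tau \vee \neg y$, where
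the atom $y$ does not occur in $\tau$, one can compute in p-time a $P$-proof
of $\tau$.}
\end{itemize}
Indeed, one concatenates the two proofs and resolves on $y$. Property (*) also
holds, whatever the rules of $P$ are, if constants can be substituted into
$P$-proofs in p-time and deleted in the usual way: put $y := 0$ in the first
proof.

Section \ref{time} contains the entire proof of the theorem, and Section
\ref{info} derives its version for information. Section \ref{hyp}, on which
nothing else depends, treats two other readings of the hypothesis. For systems
refuting sets of clauses the same argument works. For the weakest reading,
where $P$ merely p-simulates R and satisfies (\ref{size}), we do not prove the
statement about $P$; we give a conditional counterexample to it. The existence
statement does not depend on the reading. General background is in \cite{prf}.

\section{Time optimality} \label{time}

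We begin with Levin's search. Machines are identified with their codes
$e \in \uu$ and are listed by length.

\begin{lemma} \label{levin}
For each $P$ there are a proof search algorithm $(A_P,P)$ and a constant $d$
such that if machine $e$ on input $\tau$ outputs a $P$-proof of $\tau$ within
$t \geq 1$ steps, then
$$
time_{A_P}(\tau)\ \le\ (2^{|e|+1}\, t)^d\ .
$$
In particular, $(A_P,P) \geq_t (B,P)$ for every proof search algorithm $(B,P)$.
\end{lemma}

\prf

In stage $j = 1,2,\dots$ algorithm $A_P$ runs the first $j$ machines on $\tau$
for $j$ steps each, and it stops with any output $v$ satisfying $P(v) = \tau$.
It also stops if $\tau$ is not a formula or is falsified by the $j$-th
assignment. As some machine prints a proof of any given tautology, $A_P$ always
halts.

Stage $j$ takes time polynomial in $j + |\tau|$. Under the hypothesis, $A_P$
stops by stage $2^{|e|+1}t$, and $|\tau|$ is polynomial in $t$ because $P$
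computes $\tau$ from a string of length at most $t$.

\qed

The next observation is well known for acceptors (cf. \cite{Mes}), and
\cite{Kra} makes it for the set of reflection formulas.

\begin{lemma} \label{easy}
If $(A,P)$ is time-optimal and $S \subseteq \taut$ is decidable in p-time, then
$A$ runs in p-time on $S$.
\end{lemma}

\prf

Add $S$ to $P$ as axioms: put $P'(1\sigma) := \sigma$ for $\sigma \in S$ and
$P'(0v) := P(v)$, and let all other strings prove the constant $1$. Let
$B(\sigma)$ be $1\sigma$ if $\sigma \in S$ and $0A(\sigma)$ otherwise.
Then $(B,P')$ is a proof search algorithm running in p-time on $S$, and
$(A,P) \geq_t (B,P')$.

\qed

\begin{theorem} \label{main}
Let $P$ be a proof system containing R or, more generally, satisfying (*).
Then $P$ is p-optimal iff $(A_P,P)$ is time-optimal.

Moreover, there is a p-optimal proof system iff there is a time-optimal proof
search algorithm.
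\end{theorem}

\prf

Let $P$ be p-optimal. Given $(B,Q)$, take a p-simulation $f$ of $Q$ by $P$.
By Lemma \ref{levin},
$$
(A_P,P)\ \geq_t\ (f \circ B,P)\ \geq_t\ (B,Q)\ .
$$
We did not use (*), so this proves the only-if direction of both statements.

Now let $(A,P)$ be time-optimal and let $Q$ be any proof system. For a string
$w$ and $\tau = Q(w)$, let $y_w$ be the atom whose index is the pair
$\langle w,\tau\rangle$. It is too long to occur in $\tau$. Let $S$ consist of
the tautologies
\begin{equation} \label{pad}
Q(w) \vee y_w \qquad \mbox{and} \qquad Q(w) \vee \neg y_w
\end{equation}
for all $w \in \uu$. The set $S$ is decidable in p-time: read $w$ off the last
atom of the input, compute the two formulas, and compare.

By Lemma \ref{easy}, $A$ finds $P$-proofs of both formulas (\ref{pad}) in time
polynomial in $|w|$. If $P$ satisfies (*), resolving on $y_w$ turns them into a
$P$-proof of $Q(w)$. Thus $P$ p-simulates $Q$, and the first statement is proved.

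If $P$ is arbitrary, let the proof system $P^+$ take a pair of $P$-proofs of
$\tau \vee y$ and $\tau \vee \neg y$, for any atom $y$, as a proof of $\tau$
(other strings prove $1$). The two proofs found by $A$ form a $P^+$-proof of
$Q(w)$. Hence $P^+$ is p-optimal, and the second statement is proved too.

\qed

A p-optimal $P$ p-simulates $P^+$ and therefore satisfies (*). So the theorem
can be stated with no hypothesis on $P$.

\begin{corollary} \label{all}
An arbitrary proof system $P$ is p-optimal iff it satisfies (*) and $(A_P,P)$
is time-optimal.
\end{corollary}

\section{Information optimality} \label{info}

The {\bf information efficiency} $i_P(\tau)$ of \cite{Kra} is the least
$Kt$-complexity of a $P$-proof of $\tau$ given $\tau$. That is, it is the
minimum of $|e| + \lceil \log t\rceil$ over all $e,t$ such that machine $e$ on
input $\tau$ outputs a $P$-proof of $\tau$ within $t$ steps. System $P$ is
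{\bf information-optimal} if $i_P \le O(i_Q)$ on TAUT for every $Q$.
The following statement includes \cite[Thm.3.7]{Kra}.

\begin{theorem} \label{inf}
An arbitrary proof system $P$ is information-optimal iff $(A_P,P)$ is
time-optimal. Hence a system as in Theorem \ref{main} is information-optimal
iff it is p-optimal.
\end{theorem}

\prf

Lemma \ref{levin} gives $\log time_{A_P}(\tau) \le d\,(i_P(\tau) + 1)$. Taking
for $e$ the code of $A_P$ gives $i_P(\tau) \le \log time_{A_P}(\tau) + O(1)$.
The same holds for $Q$. So $i_P \le O(i_Q)$ iff $(A_P,P) \geq_t (A_Q,Q)$, and
by Lemma \ref{levin} this holds iff $(A_P,P) \geq_t (B,Q)$ for all $(B,Q)$.

\qed

\section{Remarks on the hypothesis} \label{hyp}

\subsection{Refutation systems}

Resolution and its extensions are often presented as systems refuting sets of
clauses. A proof of $\tau$ then consists of $\tau$ and a refutation of a p-time
computable set of clauses $F(\tau)$. For a DNF this is the set of its negated
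terms, and for other formulas it is obtained by limited extension.
Theorems \ref{main} and \ref{inf} hold for every such system, whatever its
rules, because here the pad need not be removed at all.

Let $(A,P)$ be time-optimal. Given a $Q$-proof $w$ of $\tau$, let $\delta$ be
the DNF negating $F(\tau)$, and let $t_0,t_1$ be its first two distinct terms.
(If there are not two, $F(\tau)$ consists of the empty clause and has a fixed
refutation.) Let $a_1 \dots a_m$ be a standard prefix-free code of $w$, and use
in place of (\ref{pad}) the tautology
$$
\delta_w\ :=\ t_0 \vee t_1 \vee t_{a_1} \vee \dots \vee t_{a_m} \vee \delta\ .
$$
As $w$ can be read off $\delta_w$, these formulas form a p-time set. By Lemma
\ref{easy}, $A$ finds a refutation of $F(\delta_w)$ in time polynomial in $|w|$.
But $F(\delta_w) = F(\tau)$.

\subsection{Simulating resolution is not enough}

One could read {\em containing R} as saying only that $P$ accepts R-proofs,
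with no way of combining them with its other proofs. Then (\ref{size}) would be
the only closure property left, and it gives no means of finding the short
proofs it promises. The argument via reflection principles needs such means as
much as ours does. The next theorem shows that the obstacle is real.

We use one classical lower bound: for every $k$, the pigeonhole tautologies
$PHP_n$ have no R-proofs of size $n^k$ once $n$ is large. This is due to Haken
\cite{Hak}; with limited extension it follows from Ajtai's bound for
constant-depth Frege systems \cite{Ajt}. The link between hard certificates and
optimal systems that are not p-optimal is from Beyersdorff, K\"obler and
Messner \cite{BKM}, and the final halving argument is Ko's \cite{Ko}.

\begin{theorem} \label{counter}
Assume that a p-optimal proof system exists and that
$\npco \not\subseteq \mbox{P/poly}$. Then there is a proof system $P$ that
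p-simulates R, satisfies (\ref{size}) and has $(A_P,P)$ time-optimal, but is
not p-optimal.
\end{theorem}

\prf

Let $P_0$ be p-optimal and let $L$ be the characteristic function of a set in
$\npco$ outside P/poly. Every string $x$ has a p-size, p-time verifiable
{\em certificate} that states and witnesses the value $L(x)$.
A $P$-proof of $\sigma$ is one of the following:
\begin{enumerate}
\item an R-proof of $\sigma$;
\item a pair $(\sigma, 1^{(t)})$ such that $A_{P_0}$ on input $\sigma$ outputs a
$P_0$-proof of $\sigma$ within $t$ steps;
\item a $P_0$-proof of $\sigma$ accompanied, if $\sigma$ has the form
$\tau \vee p_u$, by a certificate for $u$.
\end{enumerate}
The type is marked by a two-bit prefix, and all other strings prove $1$.

By type 1, $P$ p-simulates R. Proofs of type 2 are found by running $A_{P_0}$
and counting its steps. Since $(A_{P_0},P_0)$ is time-optimal by Corollary
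\ref{all}, so is $(A_P,P)$ by Lemma \ref{levin}. Next, $P_0$ p-simulates the
system whose proofs are $P$-proofs followed by a substitution of constants
(with or without deleting them). So $s_{P_0}(\tau')$ is polynomial in
$s_P(\tau)$. By type 3, $s_P(\tau')$ is polynomial in $s_{P_0}(\tau')$, and
(\ref{size}) follows.

Suppose that $P$ is p-optimal. We show that $L \in \mbox{P/poly}$.
By the coNP-completeness of TAUT, from $x \in \nn$ and $b \in \bits$ we can
compute in p-time a formula $\alpha_{x,b}$ that is a tautology iff $L(x) = b$.
Give $\alpha_{x,b}$ and $PHP_n$ disjoint sets of atoms, all with indices longer
than $n$. For $u \in \nn$ put
$$
\sigma(x,b,u)\ :=\ (\alpha_{x,b} \wedge PHP_n) \vee p_u\ .
$$
This formula, too, is a tautology iff $L(x) = b$.

Fix a certificate $z_x$ for each $x$. There is a proof system that takes $x$,
any certificate for $x$, and $u$ as a proof of $\sigma(x,L(x),u)$. As $P$
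p-simulates it, from $(x,z_x,u)$ we can compute in p-time a $P$-proof
$\pi_{x,u}$ of this formula, of size at most $n^k$ for a constant $k$ and all
large $n$. For large $n$ it is not of type 1, since fixing all atoms outside
$PHP_n$ would turn it into a p-size R-proof of $PHP_n$.

Say that $x$ {\em settles} $u$ if $\pi_{x,u}$ has type 3, or if $A_{P_0}$ proves
one of $\sigma(u,0,x)$, $\sigma(u,1,x)$ within $n^k$ steps. Given $(x,z_x,u)$
we can test this in p-time and, if it holds, we learn $L(u)$.

For any $x,u \in \nn$, either $\pi_{x,u}$ has type 3 and $x$ settles $u$, or it
has type 2 and $u$ settles $x$. By averaging, each non-empty $X \subseteq \nn$
has an element that settles at least half of $X$. Starting with $X = \nn$ and
repeatedly removing the settled strings, we get at most $n+1$ strings that
together settle all of $\nn$. These strings and their certificates are p-size
advice for $L$, a contradiction.

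\qed

\section{Concluding remarks}

A proof of the theorem under the weakest reading would show, by Theorem
\ref{counter}, that $\npco \not\subseteq \mbox{P/poly}$ rules out p-optimal
proof systems. We know of no such implication.

Reflection principles do give something that our argument does not: a single
test formula for each proof length, where (\ref{pad}) has two for each proof.
Time optimality, however, bounds the running time on all tautologies at once,
so the number of test formulas is irrelevant to Theorem \ref{main}.

\end{document}
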